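# Volume growth under positive scalar curvature: a short proof by determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Zhu proved that a complete, noncompact, noncollapsed three-manifold with Ric ≥ 0 and Sc ≥ 6 has at most linear volume growth. We give a short proof that needs no noncollapsing and works in every dimension, where it gives Gromov's bound $\operatorname{vol}B(p,R)\le C_nR^{n-2}$. The argument takes place at a single scale. It uses only volume and Laplacian comparison, the Bochner formula, and elementary Sobolev theory. It also proves more: under Ric ≥ 0 alone, the bound $\int \mathrm{Sc}\le CR^{n-2}$ proposed by Yau holds on every ball after a set of small relative volume is removed.

## 1. Introduction

Throughout, $(M^n,g)$ is a complete connected Riemannian manifold without boundary, with $n\ge2$ and $\mathrm{Ric}\ge0$. We write $|A|$ for the volume of a set $A\subset M$. The letter $C$ denotes constants depending only on $n$.

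### Known results

Gromov [Gr] asked whether $\mathrm{Sc}\ge1$ implies $|B(p,R)|\le CR^{n-2}$. Under nonnegative sectional curvature this follows from work of Petrunin [Pt]. The main theorem of Zhu [Z, Theorem 1.8] is the following.

> If $M^3$ is noncompact, $\mathrm{Ric}\ge0$, $\mathrm{Sc}\ge6$ and $\inf_q|B(q,1)|>0$, then $\limsup_{R\to\infty}|B(p,R)|/R<\infty$ for every $p$.

His argument uses Cheeger–Colding theory, the manifold structure of noncollapsed three-dimensional Ricci limits, and the torical band inequality. Stronger results are now known.

* **Dimension three.** Munteanu–Wang [MW] proved $|B(p,R)|\le CR$ without noncollapsing, by analysing level sets of harmonic functions. Chodosh–Li–Stryker [CLS] proved linear growth using $\mu$-bubbles and the almost splitting theorem. Building on that method, Y. Wang [W] obtained an effective bound, and Wei–Xu–Zhang [WXZ] found the sharp asymptotic constant.
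* **All dimensions.** In August 2026, Ge [Ge], Antonelli [A] and Kong–X. Zhu [KZ] independently answered Gromov's question. Koirala [K] gave a further proof, and [A, K] also treat intermediate curvatures. The proofs in [Ge, KZ, K] use the heat kernel. Ge's, for example, propagates a lower bound through evolution equations for the Fisher metric and the Nash entropy. The proof in [A] is an induction on the number of almost split directions, using Cheeger–Colding theory and Kapovitch–Wilking rescaling. Qin [Q] extended Ge's method to scalar curvature bounds that decay, or that fail on a set of finite volume.
* **Yau's problem.** Yau [Y] asked whether $\mathrm{Ric}\ge0$ alone implies $\int_{B(p,R)}\mathrm{Sc}=O(R^{n-2})$. This is false in general, by examples of Hao–J. Zhu [HZ], Xu [X] and Cheng [C].

### Results

**Theorem.** *For every ball $B=B(p,R)$ and every $\varepsilon\in(0,1)$ there is a measurable set $E\subset B$ such that*
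$$|B\setminus E|\le\varepsilon|B|\qquad\text{and}\qquad\int_E\mathrm{Sc}\le C\varepsilon^{-3}R^{n-2}.$$

**Corollary.** *If $\mathrm{Sc}\ge\sigma>0$ on $B(p,R)$, or merely on a subset of at least half its volume, then*
$$|B(p,R)|\le C\sigma^{-1}R^{n-2}.$$

*Proof of the Corollary.* Take $\varepsilon=1/4$. Then $E\cap\{\mathrm{Sc}\ge\sigma\}$ has volume at least $|B|/4$. Since $\mathrm{Sc}\ge0$, we get $\sigma|B|/4\le\int_E\mathrm{Sc}\le CR^{n-2}$. ∎

The case $n=3$, $\sigma=6$ is Zhu's theorem, with a universal constant, for all radii, and without noncollapsing. The general case contains Gromov's bound, and hence Zhu's higher-dimensional estimates [Z, Corollary 1.9].

### What is new

The main contribution is the proof. It uses no limit spaces, splitting theorems, minimal surfaces, level-set topology, heat kernels or induction on scales. The Theorem itself also appears to be new. The counterexamples above show that the exceptional set cannot be omitted in general. We do not obtain sharp constants.

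The idea is as follows. Rescale so that $R=1$, and let $V=|B|$, which may be very small.

1. The gradients of suitable squared distance functions have determinant at least of order $V$ on most of $B$ (Lemma 1).
2. After a change on a small set, these gradients have Dirichlet energy at most of order $V$ (Lemma 2).
3. For bounded vector fields, the Dirichlet energy controls $\int\mathrm{Sc}\,|\det|$ (Lemma 3).

So $V\int_E\mathrm{Sc}\lesssim V$, and $V$ cancels. This is why collapsing causes no difficulty.

## 2. Textbook facts

For the geometric facts see [Pe] and [SY, Chapter I]. Put $f_y=\frac12d(y,\cdot)^2$.

For $y$ outside the cut locus of $x$, let $\log_xy\in T_xM$ be the shortest vector $v$ with $\exp_xv=y$. It is smooth in $(x,y)$ on an open set of full measure in $M\times M$, and on that set $\nabla f_y(x)=-\log_xy$. For each $y$ we have $|\nabla f_y|=d(y,\cdot)$ almost everywhere.

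**Volume comparison.** For $r\ge1$ we have $|B(p,r)|\le r^n|B(p,1)|$. Also, the Jacobian of $\exp_x$ is at most $1$ before the cut locus. Hence for every Borel set $A\subset T_xM$,
$$|\{y:\log_xy\in A\}|\le\operatorname{Leb}(A).\tag{1}$$

**Laplacian comparison.** We have $\Delta f_y\le n$ in the sense of distributions. Thus for every compactly supported $\zeta\in H^1(M)$ with $\zeta\ge0$,
$$-\int\langle\nabla f_y,\nabla\zeta\rangle\le n\int\zeta.\tag{2}$$

**Bochner formula.** For every compactly supported smooth vector field $X$, and by density for every compactly supported $H^1$ vector field,
$$\int\big(|\nabla X|^2+\mathrm{Ric}(X,X)\big)=\int\big((\operatorname{div}X)^2+|dX^\flat|^2\big).\tag{3}$$
The integrand on the right is at most $C|\nabla X|^2$, so
$$\int\mathrm{Ric}(X,X)\le C\int|\nabla X|^2.\tag{4}$$

**Sobolev functions.** We use Rellich's theorem, the chain and product rules, and two further facts [GT, Lemma 7.7 and Theorem 8.8]:

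* If $w\in H^1$, then $\nabla w=0$ almost everywhere on $\{w=0\}$.
* If $u\in H^1_{\rm loc}$ and $\Delta u\in L^2_{\rm loc}$, then $u\in H^2_{\rm loc}$.

Compactness and regularity are used only qualitatively. No Sobolev or elliptic constant enters the estimates.

## 3. Three lemmas

Fix $p\in M$, and write $B_r=B(p,r)$, $B=B_1$ and $V=|B|$.

For $n$ vectors in $T_xM$, the quantity $|\det(v_1,\dots,v_n)|$ is the volume of the parallelepiped they span, so it needs no orientation. For $n+1$ vectors put
$$D(v_0,\dots,v_n)=\max_{0\le j\le n}|\det(v_0,\dots,\widehat{v_j},\dots,v_n)|,$$
where the hat denotes omission.

### Distance functions have large determinant

**Lemma 1.** *For every $\delta>0$ there are points $y_0,\dots,y_n\in B$ such that*
$$\big|\{x\in B: D(\nabla f_{y_0}(x),\dots,\nabla f_{y_n}(x))\le\delta V\}\big|\le(n+1)2^n\delta V.$$

*Proof.* Choose $y_0,\dots,y_n$ independently and uniformly in $B$. Fix $x\in B$ and put $v_i=\log_xy_i=-\nabla f_{y_i}(x)$. These vectors are independent and identically distributed, and (1) gives
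$$\mathbb P(v_i\in A)\le\operatorname{Leb}(A)/V.\tag{5}$$
In particular, almost surely any $n$ of them are linearly independent.

Consider the event that $D(v_0,\dots,v_n)\le\delta V$ and the maximum is attained at $j=0$. Write $v_0=\sum_{i=1}^na_iv_i$. On this event, Cramer's rule gives $|a_i|\le1$ for all $i$. So $v_0$ lies in the parallelepiped
$$P=\Big\{\sum_{i=1}^nt_iv_i:|t_i|\le1\Big\},\qquad\text{and}\qquad\operatorname{Leb}(P)=2^n|\det(v_1,\dots,v_n)|\le2^n\delta V.$$
The set $P$ depends only on $v_1,\dots,v_n$. Conditioning on these vectors and applying (5) to $v_0$, we see that the event has probability at most $2^n\delta$.

By symmetry the same holds for each index $j$. Hence $\mathbb P(D\le\delta V)\le(n+1)2^n\delta$ for every $x\in B$. By Fubini's theorem, the expected volume of the set in the statement is at most $(n+1)2^n\delta V$. Some choice of the $y_i$ therefore satisfies the bound. ∎

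### Removing the singularities of a distance function

**Lemma 2.** *Let $C_1=(2n+5)4^n$. For every $y\in B$ and $K\ge1$ there is a compactly supported $H^1$ vector field $Y$ such that*
$$|\{x\in B:Y(x)\ne\nabla f_y(x)\}|\le\frac{C_1V}{K}\qquad\text{and}\qquad\int|\nabla Y|^2\le CK^2V.$$

*Proof.* Write $f=f_y$. On $H^1_0(B_3)$, whose elements we extend by zero, consider
$$J(w)=\int_{B_3}\Big(\tfrac12|\nabla f-\nabla w|^2+K|w|\Big).$$
This functional is convex and continuous. It is coercive, because $\|\nabla w\|_{L^2}+\|w\|_{L^1}$ is an equivalent norm on $H_0^1(B_3)$ by Rellich's theorem. Let $w$ be a minimizer, and put $u=f-w$. From $J(w)\le J(0)$ we get
$$\int_{B_3}|\nabla u|^2\le\int_{B_3}|\nabla f|^2\le16|B_3|\le CV.\tag{6}$$
For $\psi\in H^1_0(B_3)$ and $t>0$, the inequality $J(w)\le J(w-t\psi)$ reads
$$K\int\frac{|w|-|w-t\psi|}{t}\le\int\langle\nabla u,\nabla\psi\rangle+\frac t2\int|\nabla\psi|^2.\tag{7}$$

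*Step 1: $\Delta u$ is bounded.* The left side of (7) is at least $-K\int|\psi|$. Letting $t\to0$, for both $\psi$ and $-\psi$, gives
$$\Big|\int\langle\nabla u,\nabla\psi\rangle\Big|\le K\int|\psi|.$$
By duality, $\Delta u\in L^\infty(B_3)$ and $|\Delta u|\le K$. In particular $u\in H^2_{\rm loc}(B_3)$.

*Step 2: $u=f$ outside a small set.* For $s>0$ take $\psi=\max\{-1,\min\{w/s,1\}\}$. Then $\langle\nabla w,\nabla\psi\rangle\ge0$, and $|w-t\psi|=|w|-t|\psi|$ for $0<t\le s$. Letting $t\to0$ in (7) gives
$$K\int|\psi|\le\int\langle\nabla u,\nabla\psi\rangle\le\int\langle\nabla f,\nabla\psi\rangle.$$
Let $\eta:M\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B_3$ and to $0$ outside $B_4$. Then $0\le\eta-\psi\le2$, and $|\nabla f|\le5$ on $B_4$. Applying (2) with $\zeta=\eta-\psi$, we get
$$\int\langle\nabla f,\nabla\psi\rangle\le\int\langle\nabla f,\nabla\eta\rangle+n\int(\eta-\psi)\le(5+2n)|B_4|\le C_1V.$$
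As $s\downarrow0$, the function $|\psi|$ increases to the indicator function of $\{w\ne0\}$. Hence $|\{w\ne0\}|\le C_1V/K$.

*Step 3: the vector field.* Let $\phi:M\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B$ and to $0$ outside $B_2$. Put $Y=\phi\nabla u$. By Step 1 this is a compactly supported $H^1$ field. It equals $\nabla f$ almost everywhere on $B\cap\{w=0\}$, so Step 2 gives the first assertion. Finally,
$$\operatorname{div}Y=\phi\,\Delta u+\langle\nabla\phi,\nabla u\rangle,\qquad dY^\flat=d\phi\wedge du.$$
So (3), $\mathrm{Ric}\ge0$ and (6) give
$$\int|\nabla Y|^2\le\int_{B_3}\big(2K^2+3|\nabla u|^2\big)\le CK^2V.\qquad∎$$

### Scalar curvature times a determinant

**Lemma 3.** *If $X_1,\dots,X_n$ are compactly supported $H^1$ vector fields with $|X_i|\le1$, then*
$$\int\mathrm{Sc}\;|\det(X_1,\dots,X_n)|\le C\sum_{i=1}^n\int|\nabla X_i|^2.$$

*Proof.* We may assume that $M$ is oriented, since passing to the orientation double cover doubles both sides. Define vector fields $W_i$ by
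$$\langle W_i,Z\rangle=\det(X_1,\dots,X_{i-1},Z,X_{i+1},\dots,X_n)\quad\text{for all }Z.$$
For $n=3$ these are the cross products $X_2\times X_3$, $X_3\times X_1$ and $X_1\times X_2$. The volume form is parallel and $|X_j|\le1$. So by the product rule, $W_i$ is a compactly supported $H^1$ field with
$$|\nabla W_i|\le\sum_{j\ne i}|\nabla X_j|.\tag{8}$$

Every endomorphism $A$ satisfies $(\operatorname{tr}A)\det(X_1,\dots,X_n)=\sum_i\det(X_1,\dots,AX_i,\dots,X_n)$. For the Ricci endomorphism this says
$$\mathrm{Sc}\cdot\det(X_1,\dots,X_n)=\sum_i\mathrm{Ric}(X_i,W_i).$$
Since $\mathrm{Ric}$ is positive semidefinite, it follows that
$$\mathrm{Sc}\;|\det(X_1,\dots,X_n)|\le\frac12\sum_i\big(\mathrm{Ric}(X_i,X_i)+\mathrm{Ric}(W_i,W_i)\big).$$
Now integrate, apply (4) to each $X_i$ and each $W_i$, and use (8). ∎

## 4. Proof of the Theorem

The statement is invariant under rescaling of the metric, so assume $R=1$. Put
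$$\delta=\frac{\varepsilon}{(n+1)2^{n+1}},\qquad K=\frac{2(n+1)C_1}{\varepsilon}.$$
Take $y_0,\dots,y_n$ from Lemma 1, and for each $y_i$ take $Y_i$ from Lemma 2. Let $E$ be the set of points of $B$ at which
$$D(\nabla f_{y_0},\dots,\nabla f_{y_n})>\delta V\qquad\text{and}\qquad Y_i=\nabla f_{y_i}\ \text{ for all }i.$$
The two lemmas give
$$|B\setminus E|\le(n+1)2^n\delta V+(n+1)C_1V/K=\varepsilon V.$$

Put $X_i=Y_i/\sqrt{1+|Y_i|^2}$. Then $|X_i|\le1$, and $|\nabla X_i|\le|\nabla Y_i|$ by the chain rule. On $E$ we have $|Y_i|=d(y_i,\cdot)\le2$, so
$$D(X_0,\dots,X_n)\ge5^{-n/2}\delta V\quad\text{on }E.$$
Bound the maximum defining $D$ by the sum of its $n+1$ terms, and apply Lemma 3 to each term. Since $\mathrm{Sc}\ge0$,
$$5^{-n/2}\delta V\int_E\mathrm{Sc}\;\le\;\int_M\mathrm{Sc}\cdot D(X_0,\dots,X_n)\;\le\;C\sum_{i=0}^n\int|\nabla Y_i|^2\;\le\;CK^2V.$$
Cancelling $V$ gives $\int_E\mathrm{Sc}\le CK^2/\delta\le C\varepsilon^{-3}$. ∎

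## 5. Remarks

**Weaker curvature hypotheses.** The Corollary can be restated as follows: for every ball $B=B(p,R)$ and every $\sigma>0$,
$$|B|\le\max\big\{2\,|B\cap\{\mathrm{Sc}<\sigma\}|,\ C\sigma^{-1}R^{n-2}\big\}.$$
This gives growth of order at most $R^{n-2}$ whenever $\{\mathrm{Sc}<\sigma\}$ has finite volume. If instead $\mathrm{Sc}\ge c(1+d(p,\cdot))^{-\alpha}$ with $c>0$ and $\alpha\ge0$, it gives $|B(p,R)|\le Cc^{-1}(1+R)^\alpha R^{n-2}$. These are the two extensions obtained in [Q].

**Origins of the ingredients.** None of the following results is used in the proof, but each lemma has antecedents.

* Applying the Bochner formula both to one-forms and to their wedge product is the "Hodge obstruction" of Antonelli [A, §3]. Related computations appear in [Ge, KZ], with precursors in [WXZZ, CM]. Antonelli applies it to an orthonormal coframe obtained from an almost splitting map. Lemma 3 keeps the determinant as a weight, so it remains useful for nearly degenerate frames. This is what removes the need to change scale.
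* Lemma 2 is a variational Calderón–Zygmund decomposition, closely related to the obstacle problem. See [CCLZ, §3.1] and the references there. Gigli–Mosconi [GM] used obstacle problems to construct functions with bounded Laplacian under lower Ricci bounds. The test function in Step 2 is the classical one from $L^1$ elliptic theory [BS].
* Lemma 1 is an elementary sublevel set estimate for determinants, of the kind studied by Gressman [Gre]. Choosing a basis of maximal determinant is the device behind Auerbach's lemma.
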